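\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\PS}{\textup{PSPACE}}
\newcommand{\Avoid}{\textup{\textsc{Avoid}}}
\newcommand{\Achieve}{\textup{\textsc{Achieve}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}

\title{A short proof that graph Ramsey games are PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a graph Ramsey game, two players color the edges of a graph $G$ and try either to avoid or to achieve a copy of a graph $A$ in their own color. Slany proved in 1999 that three avoidance games and three achievement games of this kind are \PS-complete. We give a short proof for all six, with one fixed graph $A$. As in the original, the only result we assume is Schaefer's theorem on positive formula games. The main step turns a Maker--Breaker game into an avoidance game by doubling its elements. The same two strategies then work whether a move colors one edge or several. We also show that $A$ may be a triangle in the avoidance games, and that $G$ may be bipartite in all six games.
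\end{abstract}

\section{Introduction and overview}

In the game of Sim \cite{Simmons}, Red and Green alternately color the edges of $K_6$, and whoever closes a triangle in his own color loses. Replacing $K_6$ and the triangle by arbitrary graphs, and varying the rule that ends the game, gives the graph Ramsey games. Slany \cite{Slany99,Slany02} showed that it is \PS-complete to decide whether Red can force a win from a given position of any of them.

His proof uses three constructions, and most of the work goes into the avoidance games. There the board has three free edges for each variable of a formula, one for each clause, and a spare edge. Most of these are reserved for one player, and the clause edges exclude one another. The proof prescribes a ``legitimate'' order of play and examines the deviations from it. Moves that color several edges require a further argument.

We use the following idea instead. Start from a Maker--Breaker game on $n$ elements, give each element $x$ a twin $x'$, and forbid each player to own both. Red then always has $n$ moves, and Green keeps up only by taking one member of every pair. So by taking $x$, Red forces $x'$ on Green. It remains to forbid Green to own all the twins of a winning set. This needs no clause edges, spare moves or reserved edges. A single construction, checked by looking at the neighborhood of a vertex, expresses these rules on a graph. It also handles the achievement games.

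Sections~\ref{sec:prelim} and~\ref{sec:defs} give background and definitions. Section~\ref{sec:results} states the main results, and Section~\ref{sec:proofs} contains their entire proof. Section~\ref{sec:further} adds refinements on which that proof does not depend.

\section{Preliminaries and related work}\label{sec:prelim}

A \emph{Maker--Breaker game} $(X,\cW)$ consists of a finite set $X$ and a family $\cW$ of nonempty subsets of $X$, the \emph{winning sets}. Maker and Breaker alternately claim one unclaimed element, Maker first, until none is left. Maker wins if he owns all of some winning set, and Breaker wins otherwise. Exactly one of them has a winning strategy. This is Schaefer's game on positive DNF formulas, with the winning sets as disjuncts.

\begin{theorem}[Schaefer {\cite[Theorem 3.6 and Corollary 3.7]{Schaefer}}]\label{thm:schaefer}
Deciding whether Maker has a winning strategy is \PS-complete under logspace reductions, even if every winning set has at most $11$ elements.
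\end{theorem}

Several later results are close to our subject. Col, in which each player builds an independent set of a graph, is \PS-complete by Fenner et al.\ \cite{Fenner}, and on planar graphs by Burke and Hearn \cite{BH}. Embedding Col proves the hardness of the basic avoidance game, but leaves the work to those theorems and does not cover moves with several edges. Gledel and Oijid \cite{GO} proved that avoidance games on hypergraphs are \PS-complete from the empty position, again by enforcing a legitimate order. Duch\^ene et al.\ \cite{Duchene} proved the hardness of the weak achievement game for a fixed $A$ on uncolored boards. That result is stronger than what we need, and our positions, like Slany's, are partly colored.

Some of our ingredients are borrowed. Giving each player one move per variable, and deciding the game by counting moves, comes from \cite{Slany99}. The hubs in Lemma~\ref{lem:hub} generalize the bow-tie connectors of that paper. Burke and Hearn \cite{BH} represent a variable by two mutually exclusive moves, which feed a circuit of gate gadgets. Galliot and S\'enizergues \cite{GS} study achievement games with a separate set family for each player. Crediting an opponent with an arbitrary move in an imagined game is folklore.

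\section{Definitions of the graph Ramsey games}\label{sec:defs}

A \emph{position} $(G,A,E^r,E^g)$ consists of graphs $G$ and $A$ and disjoint sets $E^r,E^g$ of edges of $G$ that are already red and green. The other edges are \emph{free}. Red and Green move alternately, Red first. A move gives one free edge the mover's color, unless stated otherwise. A \emph{copy} is a subgraph of $G$ isomorphic to $A$, not necessarily induced.

\begin{definition}[Avoidance games]
In \Avoid, completing a monochromatic copy is illegal, and a player without a legal move loses. In $\Avoid'$, completing one is legal but loses at once, and the game is tied if the free edges run out. The game $\Avoid^+$ is like \Avoid, except that a move colors a nonempty set of free edges.
\end{definition}

\begin{definition}[Achievement games]
In \Achieve, the first player to complete a copy in his color wins, and the game is tied if nobody does. In $\Achieve'$, a tie counts as a win for Green. In the weak game $\Achieve''$, Red wins if he completes a red copy, and Green wins otherwise.
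\end{definition}

As in \cite{Slany99}, the decision problem of each game asks whether Red has a winning strategy from a given position.

\section{Main complexity results}\label{sec:results}

Let $F_k$ be the friendship graph, which consists of $k$ disjoint edges and a \emph{center} adjacent to their $2k$ ends. Completeness always refers to logspace reductions.

\begin{theorem}\label{thm:avoid}
\Avoid, $\Avoid'$ and $\Avoid^+$ are \PS-complete, even for the fixed graph $A=F_{11}$.
\end{theorem}

\begin{theorem}\label{thm:achieve}
\Achieve, $\Achieve'$ and $\Achieve''$ are \PS-complete, even for the fixed graph $A=F_{11}$.
\end{theorem}

These statements contain all the theorems and corollaries of \cite[Section 4]{Slany99}. There $A$ is fixed for the avoidance games, of bounded degree for $\Achieve'$ and $\Achieve''$, and unrestricted for \Achieve. Restricting $A$ in the last case is Open Problem~3 of that paper.

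\section{Proofs of the main complexity results}\label{sec:proofs}

\begin{lemma}\label{lem:member}
All six games are in \PS.
\end{lemma}

\begin{proof}
A play has at most $|E(G)|$ moves. In polynomial space we can run through the moves from a position, and test for a monochromatic copy by trying all injections $V(A)\to V(G)$. Depth-first search therefore evaluates the game tree in polynomial space.
\end{proof}

The next lemma lets us prescribe, for each player, which sets of free edges complete a copy.

\begin{lemma}\label{lem:hub}
Let $k\ge2$, and let $\cR$ and $\cG$ be families of nonempty subsets, each of size at most $k$, of a finite set $Y$. In logarithmic space one can construct a position with $A=F_k$ and set of free edges $Y$ that has the following property. However edges of $Y$ are colored, there is a red copy iff some member of $\cR$ is all red, and there is a green copy iff some member of $\cG$ is all green.
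\end{lemma}

\begin{proof}
Draw $Y$ as a matching. For each $S\in\cR$, extend the matching by $k-|S|$ new red edges. Then add a new vertex, a \emph{hub}, and join it in red to the ends of these edges and of the edges in $S$. Do the same in green for each $S\in\cG$.

Each hub is the center of exactly one copy of $F_k$. The free edges of this copy are those of $S$, and its other edges all have the color used for the hub. No other vertex is the center of a copy: hubs are pairwise nonadjacent, so every triangle through such a vertex uses its matching edge.
\end{proof}

From now on, $(X,\cW)$ is an instance as in Theorem~\ref{thm:schaefer}, and $n=|X|$.

\subsection{Proof of Theorem~\ref{thm:avoid}}\label{sec:avoid}

Give each $x\in X$ a twin $x'$, call $\{x,x'\}$ the \emph{pair} of $x$, and write $W'=\{x':x\in W\}$ for $W\subseteq X$. Apply Lemma~\ref{lem:hub} with $k=11$ to
\[
Y=X\cup X',\qquad
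\cR=\bigl\{\{x,x'\}:x\in X\bigr\},\qquad
\cG=\cR\cup\{W':W\in\cW\}.
\]
Nobody may own both edges of a pair. So each player colors at most $n$ edges, and a player who has not yet played in a pair always finds a free edge there.

We show that Red wins $\Avoid^+$ if Maker wins $(X,\cW)$, and that Green wins it if Breaker does. Both strategies color one edge per move, so they also win \Avoid.

The prospective winner keeps an \emph{imagined play} of $(X,\cW)$, with Red as Maker and Green as Breaker. It advances by one claim per real move until $X$ is exhausted. His own claims follow his winning strategy. After every move of his opponent, he \emph{marks} one of the edges just colored. If this edge lies in the pair of an unclaimed element $x$, the opponent claims $x$. Otherwise the opponent claims any unclaimed element, if one remains.

\medskip\noindent\emph{Maker wins.}
Red can make $n$ single-edge moves whatever happens, so he wins unless Green also makes $n$ moves. We may therefore assume that Green colors only one edge per move. Red colors $x$ whenever Maker claims $x$. This is possible because the pairs of unclaimed elements stay untouched. After the imagined play he colors any legal edges, one at a time. In this way he gets all of some $W\in\cW$. To make $n$ moves, Green would need an edge from every pair, and hence all of $W'$. That is illegal, so Red wins.

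\medskip\noindent\emph{Breaker wins.}
Green answers each move of Red by the following rule.
\begin{enumerate}
\item[(a)] If Breaker now claims an element $y$ and the edge $y$ is free, color it.
\item[(b)] Otherwise choose a pair that has a marked edge and no green edge, and color its free edge.
\end{enumerate}
A pair as in (b) exists, since the marked edges lie in distinct pairs and Red has moved once more than Green. Its element $x$ belongs to Maker. Indeed, had Breaker claimed $x$ before Red played in this pair, rule (a) would have put a green edge there. So at the time of marking, $x$ either was Maker's already or became Maker's.

Thus Green plays only in pairs of claimed elements. It follows that (a), like (b), never gives him a second edge of a pair. Moreover, he colors $x'$ only if Maker owns $x$. Maker never owns a winning set, so Green never completes a set $W'$. Hence Green always has a legal answer, and he wins.

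\medskip
For $\Avoid'$, add an element $z$ to $Y$ and put $\{z\}$ in both families. This does not change \Avoid, where nobody may color $z$. In $\Avoid'$, whoever colors $z$ loses. So there are no ties, and a player who has no legal move of \Avoid\ must complete a copy. The two games therefore have the same winner. Theorem~\ref{thm:schaefer} and Lemma~\ref{lem:member} finish the proof.\qed

\subsection{Proof of Theorem~\ref{thm:achieve}}\label{sec:achieve}

Apply Lemma~\ref{lem:hub} with $k=11$ to $Y=X$, $\cR=\cW$ and $\cG=\emptyset$. Green can never complete a copy, and Red completes one exactly when he owns a winning set. So in each of the three games, Red has a winning strategy iff Maker has one. Theorem~\ref{thm:schaefer} and Lemma~\ref{lem:member} finish the proof.\qed

\section{Further complexity results for graph Ramsey games}\label{sec:further}

We first record the remaining variants considered in \cite{Slany99}.

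\begin{corollary}
The avoidance games with an arbitrary number of players, or with a separate forbidden graph for each player, are \PS-complete. So is the version of $\Avoid^+$ in which completing a copy is legal but loses.
\end{corollary}

\begin{proof}
The first two contain \Avoid\ as a special case. The last paragraph of Section~\ref{sec:avoid} applies to the third, with $\Avoid^+$ in place of \Avoid. All plays have polynomial length, so the proof of Lemma~\ref{lem:member} applies too.
\end{proof}

\begin{observation}
If Breaker wins, the game \Achieve\ of Section~\ref{sec:achieve} is a tie. This is immaterial for the decision problem. At the price of an unbounded $A$, a device from \cite{Slany99} turns the tie into a win for Green. Use $k=\max(n,2)$, and add a disjoint $F_{2k}$ whose edges at the center are green and whose $2k$ outer edges are free. Green needs $k$ moves to complete a copy. So if Maker wins, Red finishes first by following an imagined play. If Breaker wins, Green answers a move in $X$ with Breaker's reply when there is one, and takes an outer edge on all remaining turns. He stops Red and collects $k$ outer edges.
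\end{observation}

The next result answers Open Problem~4 of \cite{Slany99}. Let $\Theta_k$ consist of two \emph{poles} joined by $k$ internally disjoint paths of length three.

\begin{theorem}
All six games are \PS-complete for bipartite $G$ and $A=\Theta_{11}$.
\end{theorem}

\begin{proof}
It suffices to prove Lemma~\ref{lem:hub} for $A=\Theta_k$, $k\ge3$, with $G$ bipartite. Take $Y$ as a set of vertices, add a vertex $o$, and let the free edge $oy$ represent $y$. For each $S\in\cR$ add a hub. Join it to each $y\in S$ by a red path of length two, and to $o$ by $k-|S|$ red paths of length three, all with new inner vertices. Do the same in green for $\cG$.

Distance from $o$ divides $G$ into layers $0,1,2,3$. Every edge joins consecutive layers, so $G$ is bipartite. One pole of any copy lies in an even layer. The vertices of layer $2$ have degree two, so this pole is $o$. Every path of length three from $o$ ends at a hub, and exactly $k$ of them end at each hub. Thus the copies are exactly the intended ones, one per hub.
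\end{proof}

The fixed graph in Slany's avoidance construction is the bow-tie $F_2$. We can recover it, and also obtain the triangle of Sim itself, if we allow gadgets again. The proof uses Slany's three edges per variable and Poljak's double subdivision \cite{Poljak}.

\begin{theorem}
\Avoid, $\Avoid'$ and $\Avoid^+$ are \PS-complete for $A=F_2$ and for $A=K_3$.
\end{theorem}

\begin{proof}
For $W\in\cW$, take the complete graph on new \emph{branch vertices} $(W,x)$, $x\in W$, and subdivide every edge twice. Call the result $H_W$, and let $m_W=1+\binom{|W|}2$. An independent set of $H_W$ with $j$ branch vertices has size at most $j+\binom{|W|}2-\binom j2\le m_W$, and size $m_W$ requires $j\ge1$. Conversely, each branch vertex is the only branch vertex of some independent set of size $m_W$: add from each subdivided edge one inner vertex not adjacent to it. Put $m=\sum_W m_W$ and $N=n+m$.

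Let $Y$ consist of $x,x',x''$ for all $x\in X$, the vertices of all $H_W$, $m$ spare elements, and $z$. Put singletons in $\cR$ and $\cG$ so that Red may color only the $x$, the $x''$ and the spares, and Green only the $x$, the $x'$ and the vertices of the $H_W$. The other members of $\cR$ are the sets $\{x,x''\}$. The other members of $\cG$ are the sets $\{x,x'\}$, the sets $\{x',(W,x)\}$, and the edges of the $H_W$.

Lemma~\ref{lem:hub} realizes these families for $A=F_2$. For $A=K_3$, take $Y$ as a set of vertices, add a vertex $o$, and let the free edge $oy$ represent $y$. For $\{u,v\}\in\cR$ with $u\ne v$, add a red edge $uv$. For $\{y\}\in\cR$, add a new vertex joined in red to $o$ and $y$. Do the same in green for $\cG$. The two-element members of $\cR$ and of $\cG$ form two edge-disjoint triangle-free graphs. So this coloring is well defined, and every monochromatic triangle contains $o$ and is an intended one.

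Each player colors at most $N$ edges, and Red can always make $N$ single-edge moves. Use the imagined play of Section~\ref{sec:avoid}, with $\{x,x',x''\}$ in place of the pair of $x$.

If Maker wins, Red plays as before. To make $N$ moves, Green must color one edge at a time, so Red gets some $W\in\cW$. Green then needs all of $W'$ and a branch vertex of $H_W$, which is illegal.

Suppose Breaker wins. When Maker claims $x$ and Breaker answers $y$, Green colors $y$ if it is free, and $x'$ otherwise. Say the second case occurs $\ell$ times. Each time, the edge $y$ is red but unmarked, since marking it would have given $y$ to Maker. Every move of Red contains a marked edge, so he makes at most $N-\ell$ moves. After the imagined play, choose in each $H_W$ an independent set of size $m_W$ whose only branch vertex is some $(W,y)$ with $y$ owned by Breaker. Add the edges $y$ that Green has colored, and all $x'$ with $x$ owned by Maker. The resulting set has $N-\ell$ elements and contains no member of $\cG$. It includes all of Green's moves so far, and Red may not color any of the rest. So Green can make $N-\ell$ moves, and he wins.

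Both strategies color single edges, and $z$ excludes ties. The conclusion therefore holds for all three games.
\end{proof}

\section{Concluding remarks}

The hardness of all six graph Ramsey games follows from Schaefer's theorem by one embedding, preceded by a doubling for the avoidance games. The number $11$ enters only through that theorem. Galliot \cite{Galliot} has shown that Maker--Breaker games remain \PS-complete when every winning set has four elements. With his theorem and polynomial-time reductions, the same proofs work for $F_4$ and $\Theta_4$. Our constructions rely on precolored edges, and they do not address Slany's conjecture that all these games remain hard on uncolored boards.

\begin{thebibliography}{99}
\small

\bibitem{BH} K.~Burke and R.~A.~Hearn. PSPACE-complete two-color placement games. arXiv:1602.06012, 2016.

\bibitem{Duchene} E.~Duch\^ene, V.~Gledel, F.~Mc~Inerney, N.~Nisse, N.~Oijid, A.~Parreau and M.~Stojakovi\'c. Complexity of Maker-Breaker games on edge sets of graphs. arXiv:2302.10972, 2023.

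\bibitem{Fenner} S.~A.~Fenner, D.~Grier, J.~Messner, L.~Schaeffer and T.~Thierauf. Game values and computational complexity: an analysis via black-white combinatorial games. ECCC Report TR15-021, 2015.

\bibitem{Galliot} F.~Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

\bibitem{GS} F.~Galliot and J.~S\'enizergues. A unified convention for achievement positional games. arXiv:2503.18163, 2025.

\bibitem{GO} V.~Gledel and N.~Oijid. Avoidance games are PSPACE-complete. In \emph{Proc.\ STACS 2023}, article 34. arXiv:2209.11698.

\bibitem{Poljak} S.~Poljak. A note on stable sets and colorings of graphs. \emph{Comment.\ Math.\ Univ.\ Carolinae} 15 (1974), 307--309.

\bibitem{Schaefer} T.~J.~Schaefer. On the complexity of some two-person perfect-information games. \emph{J.\ Comput.\ System Sci.} 16 (1978), 185--225.

\bibitem{Simmons} G.~J.~Simmons. The game of SIM. \emph{J.\ Recreational Math.} 2 (1969), 66.

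\bibitem{Slany99} W.~Slany. Graph Ramsey games. Technical Report DBAI-TR-99-34, 1999. arXiv:cs/9911004.

\bibitem{Slany02} W.~Slany. Endgame problems of Sim-like graph Ramsey avoidance games are PSPACE-complete. \emph{Theoret.\ Comput.\ Sci.} 289 (2002), 829--843.

\end{thebibliography}

\end{document}
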